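\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\pa}{\mathbf{p}}
\newcommand{\Dp}{\partial_{\mathbf{p}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\re}{\operatorname{Re}}

\title{Invariant manifolds of parabolic fixed points.\\
Optimal order and regularity of the approximations\\ by sums of homogeneous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

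\begin{document}
\maketitle

\begin{abstract}
We determine to which order, and with which regularity, the stable manifold of a parabolic fixed point can be approximated by sums of homogeneous functions. The answer depends on a number $s_*\in(0,\infty]$, defined by growth rates along the flow that the map induces on the sphere of directions. If the leading terms have degrees $N\le M$, approximations of order $\ell$ exist for $\ell<M+s_*+1/N$. This bound is optimal for manifolds of dimension at least three. In particular, the existence to all orders asserted by Baldom\'a, Fontich and Mart\'{\i}n fails in their finitely differentiable case. In dimension two we obtain all orders, under weaker hypotheses than theirs and up to the optimal H\"older exponent. All orders are also reached, in any dimension, if there is no angular expansion or if there are no resonances. In the latter case the dynamics has a normal form as short as the one dimensional one.
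\end{abstract}

\tableofcontents

\section{Introduction}

This paper builds on the work of Baldom\'a, Fontich and Mart\'{\i}n \cite{BFM1,BFM2}, who applied the parametrization method \cite{CFL} to parabolic invariant manifolds of arbitrary dimension. The motivation, which comes mostly from celestial mechanics, is explained in \cite{BFM1}.

Let $F$ be a local map of $\RR^n\times\RR^m$, tangent to the identity at the origin. Suppose that its first nonlinear terms, of degree $N$ in the first component and $M$ in the second, weakly contract a region $V\subset\RR^n$. The method describes a stable manifold over $V$ by a pair $K,R$ such that $F\circ K=K\circ R$. One begins by solving
\begin{equation}\label{approx}
F\circ K(x)-K\circ R(x)=o(|x|^{\ell}),
\end{equation}
and this is the step that concerns us. If $n=1$, then $K$ and $R$ can be taken to be polynomials, and $R$ needs only the degrees $1$, $N$ and $2N-1$ \cite{BFLM}. If $n\ge2$, polynomials do not suffice, and \cite{BFM2} replaces them by sums of homogeneous functions.

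The main result there, \cite[Theorem 2.2]{BFM2}, asserts that \eqref{approx} can be solved to every order allowed by the smoothness of $F$. It assumes inequalities between constants $A_p,d_p,\dots$ that depend on a choice of norms. For $M\ge N$ the solutions are stated to be analytic if $A_p>d_p$, smooth if $A_p=d_p$ and finitely differentiable if $A_p<d_p$. The analytic theory has since been extended to invariant tori \cite{BFM3} and to Banach spaces \cite{BMS}. We know of no later work on the other two cases.

We replace those constants by intrinsic growth rates, which define a regularity threshold $s_*$. One would like to prove that, as soon as $s_*>0$, there are approximations of every order and of every class $\CC^\sigma$ with $\sigma<s_*$. We prove this for $n=2$. For $n\ge3$ we show that it is false, and we find the optimal substitute: each additional order costs one derivative, and the orders that can be guaranteed are exactly those below $M+s_*+1/N$.

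Our counterexamples are analytic and satisfy all the hypotheses of \cite{BFM2}. Hence the case $A_p<d_p$ of \cite[Theorem 2.2]{BFM2} does not hold for $n\ge3$. The gap is in Sections 4.1 and 4.4 of that paper: the right hand side of each cohomological equation contains derivatives of the previous terms of $K$, and this loss is not accounted for. The analytic and smooth cases are not affected.

We also show that the inequalities can be replaced altogether by nonresonance conditions. This improves the analytic case too. There the inequality becomes a finite number of conditions excluding equalities between eigenvalues, and generically $R$ needs only the degrees $1$, $N$ and $2N-1$.

Several classical ideas enter the proofs. The induction on the degree and the integral formula for the cohomological equation come from \cite{BFM2}. Our rate condition is modelled on the $\CC^r$ section theorem \cite{HPS}. The link between solvability and bounded solutions of the adjoint equation belongs to the theory of weakly regular linear extensions \cite{Br}. We also use conormal functions \cite{Me}, the embedding of a jet in a flow \cite{Ta}, and Poincar\'e's argument at a sink.

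Section~\ref{sec:main} contains the statements. The cohomological equation is studied in Section~\ref{sec:coh}, and the approximations are constructed in Section~\ref{sec:proofs}. The examples, which prove optimality, are in Section~\ref{sec:ex}.

\section{Main result}\label{sec:main}

\subsection{Set up and general hypotheses}

Let $F$ be a $\CC^r$ map, defined near the origin of $\RR^n\times\RR^m$, of the form
\begin{equation}\label{defF}
F(x,y)=\big(x+p(x,y)+f(x,y),\ y+q(x,y)+g(x,y)\big).
\end{equation}
Here $p$ and $q$ are homogeneous polynomials of degrees $N\ge2$ and $M$, $f=O(|(x,y)|^{N+1})$, $g=O(|(x,y)|^{M+1})$, and $|\cdot|$ is the Euclidean norm. Subscripts $x,y$ denote components. We assume $M\ge N$, since for $M<N$ the equations for $K_y$ are algebraic and \cite{BFM2} already gives analytic approximations of every order. We write
\[
\pa(x)=p(x,0),\qquad
Q(x)=\begin{cases}D_yq(x,0)&\text{if }M=N,\\ 0&\text{if }M>N,\end{cases}
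\qquad j_0=M-N+2 .
\]

Let $V\subset\RR^n$ be open, with $0\in\partial V$ and $tV\subset V$ for $0<t\le1$. Given a norm $\|\cdot\|$, put $V_\varrho=V\cap\{\|x\|<\varrho\}$. Our standing hypothesis is the following.
\begin{itemize}
\item[H] There are a norm and constants $\varrho_0,a_p,a_V>0$ such that, for $x\in V_{\varrho_0}$, we have $q(x,0)=0$,
\[
\|x+\pa(x)\|\le\|x\|-a_p\|x\|^N,\qquad
\operatorname{dist}\big(x+\pa(x),V_{\varrho_0}^{\,c}\big)\ge a_V\|x\|^N .
\]
\end{itemize}

For comparison only, we recall the constants of \cite{BFM2}. Take the best $a_p$ in H, and the best $b_p,A_p,B_p,B_q$ such that, on $V_{\varrho_0}$,
\begin{align*}
\|\pa(x)\|&\le b_p\|x\|^N, & \|\Id+D\pa(x)\|&\le1-A_p\|x\|^{N-1},\\
\|\Id-D\pa(x)\|&\le1+B_p\|x\|^{N-1}, & \|\Id-Q(x)\|&\le1-B_q\|x\|^{N-1}.
\end{align*}
Let $c_p=a_p$ if $B_q\le0$ and $c_p=b_p$ otherwise. Let $d_p=a_p$ if $A_p\le0$ and $d_p=b_p$ otherwise. Hypotheses H1--H3 of \cite{BFM2} amount to H together with
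\begin{equation}\label{old}
2+B_q/c_p>\Lambda:=\max\{1-A_p/d_p,0\}.
\end{equation}
We do not assume \eqref{old}.

Throughout, homogeneous means positively homogeneous, and $\CC^\sigma$, $\sigma\ge0$, is the local H\"older class (the usual class if $\sigma$ is an integer).

\begin{definition}
Let $N\le\ell\le r$ be an integer. An \emph{approximation of order $\ell$} is a pair of finite sums
\[
K(x)=(x,0)+\sum_{j=2}^{\ell-N+1}K^j(x),\qquad R(x)=x+\pa(x)+\sum_{j>N}R^j(x),
\]
with $K^j,R^j$ continuous on $V$ and homogeneous of degree $j$, such that $R(V_\varrho)\subset V_\varrho$ and \eqref{approx} holds on $V_\varrho$ for some $\varrho>0$. It is of class $\CC^\sigma$, or analytic, if all its terms are.
\end{definition}

Let $\Gamma=\{tx:t>0,\ x\in V\}$ and $S=\Gamma\cap\{|x|=1\}$. We denote by $\varphi_t$ the flow of $\pa$ and by $\psi_t$ the flow of $|x|^{1-N}\pa(x)$. The latter is complete on $\RR^n\setminus\{0\}$ and commutes with dilations, so it induces the \emph{angular flow} $\Phi_t$ on the unit sphere. By Lemma~\ref{trap} below, the open cone $W=\bigcup_{t\in\RR}\psi_t(\Gamma)$ contains $\overline\Gamma\setminus\{0\}$. All the homogeneous terms that we construct are defined on $W$.

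Let $A$ be a smooth square matrix function on $W$, homogeneous of degree $N-1$. Define $G_t(x)$ by
\[
\partial_tG_t=-|\psi_t|^{1-N}\,G_t\,A(\psi_t),\qquad G_0=\Id .
\]
Put $\kappa_t(x)=|\psi_t(x)|/|x|$ and $J_t(x)=|D\psi_t(x)|/\kappa_t(x)$. Euler's identity gives $J_t\ge1$. For $s\ge0$ we define
\begin{equation}\label{omega}
\omega_A(s)=\inf\Big\{\omega\in\RR:\ \sup_{t\ge0,\ x\in S}|G_t(x)|\,J_t(x)^s\,\kappa_t(x)^{\omega}<\infty\Big\}.
\end{equation}
The number $\lambda=\omega_0(1)\ge0$, obtained for $A=0$, compares the angular expansion with the radial contraction. If $\omega_Q(0)<j_0$, we set
\begin{equation}\label{sstar}
s_*=\sup\{s\ge0:\ \omega_Q(s)<j_0\}\in(0,\infty].
\end{equation}
For $M>N$ this condition always holds, and $s_*=(M-N+2)/\lambda$.

These numbers are often explicit. The fixed points of $\Phi_t$ in $\overline S$ are the directions of the \emph{characteristic vectors}, that is, of the $e\in\Gamma$ with $\pa(e)=-e$. Let $\chi(e)=(\chi_1,\dots,\chi_{n-1})$ be the eigenvalues of $\Id+D\pa(e)$ on $\RR^n/\RR e$; up to normalization they are Hakim's directors \cite{Ha}. We call $e$ a \emph{sink} if all $\re\chi_i<0$. If every orbit of $\Phi_t$ in $S$ converges, Lemma~\ref{explicit} gives
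\begin{equation}\label{formula}
\omega_A(s)=\max_e\Big(s\max\{0,\re\chi_1(e),\dots,\re\chi_{n-1}(e)\}-\min\re\operatorname{Spec}A(e)\Big).
\end{equation}

\subsection{Approximate solutions of the invariance equation}

\begin{theorem}\label{main}
Let $F$ be a $\CC^r$ map of the form \eqref{defF} satisfying H. If $M=N$, assume also $\omega_Q(0)<2$. Let $N\le\ell\le r$.
\begin{enumerate}
\item[(1)] For any $n$, there is an approximation of order $\ell$ whenever
\[
\ell<M+s_*+1/N .
\]
It can be chosen with $K_x(x)=x$ and of class $\CC^\sigma$, for any $\sigma<M+1+s_*-\ell$.
\item[(2)] If $n=2$, then for every such $\ell\in[N,r]$ and every $0<\sigma<s_*$ there is an approximation of order $\ell$ and class $\CC^\sigma$, with $R$ of degree at most $N-1+\lfloor\omega_{D\pa}(\sigma)\rfloor$.
\item[(3)] If $\lambda=0$, then for every $\ell\in[N,r]$ there is an approximation of order $\ell$ and class $\CC^\infty$, with $R$ of degree at most $N-1+\lfloor\omega_{D\pa}(0)\rfloor$.
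\end{enumerate}
\end{theorem}

The bounds on the order and on the regularity cannot be improved.

\begin{theorem}\label{sharp}
Let $s>1$ be a noninteger, $n\ge2$ and $N\ge8\lfloor s/2\rfloor+9$. There is an analytic map \eqref{defF}, with $m=1$ and $M=N$, which satisfies H and \eqref{old}, has $s_*=s$, and has the following properties for $\ell>N$.
\begin{enumerate}
\item[(1)] If $n\ge3$, an approximation of order $\ell$ exists if and only if $\ell<M+s_*+1/N$. None is of class $\CC^\sigma$ with $\sigma>M+1+s_*-\ell$.
\item[(2)] If $n=2$, no approximation of order $\ell$ is of class $\CC^\sigma$ with $\sigma>s_*$.
\end{enumerate}
\end{theorem}

For instance, $s=3/2$ and $N=9$ give an analytic map of $\RR^4$ that satisfies the hypotheses of \cite{BFM2} and has no approximation of order $11$.

\begin{remark}
Assume \eqref{old}. By Lemma~\ref{compare}, Theorem~\ref{main} applies and
\[
s_*\ge(M-N+2+B_q/c_p)/\Lambda .
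\]
If $\Lambda>0$, the regularity $r_*$ stated in \cite{BFM2} is the largest integer smaller than $(2+B_q/c_p)/\Lambda$, so $s_*>r_*$. If $\Lambda=0$, then $\lambda=0$. In (3), and in (2) with $\sigma=r_*$, our bound on the degree of $R$ does not exceed the bound $\ell_*$ of \cite{BFM2}.
\end{remark}

\begin{remark}
We prove optimality only for $M=N$, and we do not decide the endpoint values of $\sigma$.
\end{remark}

\subsection{The nonresonant case}

We now drop the condition on $\omega_Q(0)$. An integer $j$ is \emph{resonant for $A$} if there are a point $x$, with $\psi_t(x)\in\Gamma$ for all $t\in\RR$, and a row vector $\eta\ne0$ such that
\begin{equation}\label{res}
\sup_{t\in\RR}\kappa_t(x)^j\,|\eta\,G_t(x)|<\infty .
\end{equation}
It is \emph{transversally resonant} if this holds with $A=D\pa$ and $\eta\,\pa(x)=0$.

When all characteristic vectors are sinks, we denote by $\Res_A$ the set of integers $j\ge2$ such that $j+\mu=k\cdot\chi(e)$ for some characteristic vector $e$, some eigenvalue $\mu$ of $A(e)$ and some $k\in\ZZ_{\ge0}^{n-1}$. Such a $j$ satisfies $j\le-\re\mu\le\omega_A(0)$, so $\Res_A$ is finite.

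\begin{theorem}\label{nonres}
Let $F$ be a $\CC^r$ map of the form \eqref{defF} satisfying H, and let $N\le\ell\le r$.
\begin{enumerate}
\item[(1)] Assume that no $j\ge j_0$ is resonant for $Q$ and that no $j\ge2$ is transversally resonant. Then there is an approximation of order $\ell$ and class $\CC^\gamma$, for some $\gamma>0$, in which $R$ is a truncation of the expansion of
\[
x\mapsto\varphi_{1+\tau(x)}(x),
\]
where $\tau$ is a scalar homogeneous function of degree $N-1$.
\item[(2)] Assume that every orbit of $\Phi_t$ in $S$ converges to the direction of a sink and that $\Res_Q=\emptyset$. Then there is an analytic approximation of order $\ell$ with
\[
R(x)=x+\pa(x)+\sum_{j\in\Res_{D\pa}}R^{j+N-1}(x).
\]
In particular, $R=x+\pa+R^{2N-1}$ if at each sink the numbers $1,\chi_1,\dots,\chi_{n-1}$ are linearly independent over $\mathbb{Q}$.
\end{enumerate}
\end{theorem}

\begin{remark}
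No $j>\omega_A(0)$ is resonant for $A$, because $\eta=\eta\,G_{-t}(x)G_t(\psi_{-t}(x))$. Hence \eqref{old} implies the conditions on $Q$ in both items. By Lemma~\ref{compare}, item (2) contains the case $A_p>d_p$, $M\ge N$ of \cite[Theorem 2.2]{BFM2}, as far as order, regularity and degree of $R$ are concerned.

If $A=D\pa$ and $\eta\,\pa(x)=0$, then $\eta\,G_t=\eta\,(D\psi_t)^{-1}$. So, for odd $N$, there are no transversal resonances $j\ge2$ when $\pa$ is close to $-|x|^{N-1}x$, however complicated the angular flow may be.
\end{remark}

\section{The cohomological equation}\label{sec:coh}

Let $\HH^j$ be the space of continuous functions on $W$ that are homogeneous of degree $j$, and let $\Dp h=\frac{d}{dt}h\circ\varphi_t|_{t=0}$. Given $w\in\HH^{j+N-1}$, we look for $h\in\HH^j$ such that
\begin{equation}\label{coh}
\LL_Ah:=\Dp h-Ah=w .
\end{equation}

Near a characteristic vector we use linear coordinates with $e=(1,0)$ and write $x=x_1(1,u)$, $u\in\RR^{n-1}$. We identify a homogeneous function with its restriction to $x_1=1$. If $\pa(1,u)=(P_1(u),P_2(u))$, equation \eqref{coh} becomes
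\begin{equation}\label{local}
Dh\,Z=bh+w,\qquad Z=P_2-P_1u,\qquad b=A-jP_1\Id .
\end{equation}
Here $Z(0)=0$, the eigenvalues of $DZ(0)$ are the $\chi_i(e)$, and $b(0)=A(e)+j\,\Id$.

For $n=2$ we need a further class of functions. We call the ray through $e$ \emph{repelling} if $Z'(0)>0$. For $\nu\in\RR$, let $I^\nu$ be the set of functions that are smooth for small $u\neq0$ and satisfy $h^{(k)}(u)=O(|u|^{\nu-k})$ for all $k\ge0$. Clearly $I^\nu I^{\nu'}\subset I^{\nu+\nu'}$. For a noninteger $\sigma>0$, let $\Al_\sigma$ consist of the continuous homogeneous functions on $W$ that are smooth off the repelling rays and belong to $\CC^\infty+I^\sigma$ near each of them. These functions are $\CC^\sigma$, and the class is preserved by products and by $\Dp$.

\begin{theorem}\label{linear}
Assume H. Equation \eqref{coh} has a solution $h\in\HH^j$ in each of the following cases.
\begin{enumerate}
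\item[(1)] $j>\omega_A(\sigma)$ and $w\in\CC^\sigma$. Then $h\in\CC^\sigma$, and $h$ does not depend on $\sigma$.
\item[(2)] $n=2$, the fixed points of $\Phi_t$ are isolated, $j>\omega_A(\sigma)$ and $w\in\Al_\sigma$. Then $h\in\Al_\sigma$.
\item[(3)] $j$ is not resonant for $A$ and $w\in\CC^\gamma$, $\gamma>0$. Then $h\in\CC^{\gamma'}$ for some $\gamma'>0$.
\item[(4)] Every orbit of $\Phi_t$ in $S$ converges to the direction of a sink, $2\le j\notin\Res_A$, and $A$ and $w$ are analytic. Then $h$ is analytic.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:linear}, after three lemmas on the flow.

\subsection{Preliminary facts}

We write $C$ for constants, and $a\asymp a'$ when $C^{-1}a\le a'\le Ca$.

\begin{lemma}\label{trap}
For $t>0$ we have $\psi_t(\overline\Gamma\setminus\{0\})\subset\Gamma$. Moreover, $\kappa_t\le Ce^{-at}$ on $\overline\Gamma\setminus\{0\}$ for some $a>0$.
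\end{lemma}

\begin{proof}
The flows $\varphi$ and $\psi$ have the same oriented orbits. Let $x\in\overline\Gamma\setminus\{0\}$ and let $T>0$ be such that $\varphi_T(x)$ is defined. If $x'\in\Gamma$ is close to $x$, the curve $\gamma(t)=\varphi_t(x)+(1-t/T)(x'-x)$ satisfies $\|\dot\gamma-\pa(\gamma)\|\le\frac12a_V\|\gamma\|^N$ on $[0,T]$. Put $x_i=(T/k)^{1/(N-1)}\gamma(iT/k)$ for $0\le i\le k$. If $k$ is large, then $x_0\in V_{\varrho_0}$ and
\[
\|x_{i+1}-x_i-\pa(x_i)\|<a_V\|x_i\|^N .
\]
By H, all the $x_i$ belong to $V_{\varrho_0}$. Hence $\varphi_T(x)\in\Gamma$.

For $x\in\Gamma$ and small $t>0$, hypothesis H at the point $t^{1/(N-1)}x$ gives $\|x+t\pa(x)\|\le\|x\|-ta_p\|x\|^N$. So the right derivative of $\|\psi_t(x)\|$ is at most $-a\|\psi_t(x)\|$.
\end{proof}

The quantities $\kappa_t^{-1}$, $|G_t^{\pm1}|$ and $J_t$ grow at most exponentially, uniformly on $\overline S$. It follows that $\omega_A$ is finite and that
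\begin{equation}\label{lip}
\omega_A(s)\le\omega_A(s')\le\omega_A(s)+\lambda(s'-s),\qquad 0\le s\le s'.
\end{equation}
If $j>\omega_A(s)$, then $|G_t|J_t^s\kappa_t^j\to0$ exponentially and uniformly on $\overline S$. For $A=D\pa$, differentiation shows that
\begin{equation}\label{tangent}
G_t(x)\,\pa(\psi_t(x))=\pa(x),
\end{equation}
and therefore $\omega_{D\pa}(0)\ge N$.

\begin{lemma}\label{explicit}
The inequality $\ge$ always holds in \eqref{formula}. Equality holds if every orbit of $\Phi_t$ in $S$ converges.
\end{lemma}

\begin{proof}
On the ray through $e$, let $c=|e|^{1-N}$. Then $\kappa_t=\exp(-ct)$ and $G_t=\exp(-ctA(e))$. Also, $D\psi_t/\kappa_t$ is the exponential of $ct$ times a matrix with eigenvalues $0,\chi_1,\dots,\chi_{n-1}$. This gives the inequality.

Let $\omega$ exceed the right hand side of \eqref{formula}. The continuous function $\Omega_t=|G_t|J_t^s\kappa_t^\omega$ satisfies $\Omega_{t+t'}\le\Omega_t\cdot\Omega_{t'}\circ\Phi_t$. Near each fixed point, $\Omega_T<1/2$ for some $T$. Hence $\Omega_t\to0$ along every convergent orbit. By compactness there is $T'$ such that each $\theta\in\overline S$ has a time $t\in[1,T']$ with $\Omega_t(\theta)<1$. Concatenating these times shows that $\Omega_t$ is uniformly bounded.
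\end{proof}

The next lemma serves only to compare our results with those of \cite{BFM2}.

\begin{lemma}\label{compare}
We have $\lambda\le\Lambda$, $\omega_Q(s)\le-B_q/c_p+s\Lambda$ and $\omega_{D\pa}(s)\le B_p/a_p+s\Lambda$. If $A_p>d_p$, every orbit of $\Phi_t$ in $S$ converges to the direction of a sink.
\end{lemma}

\begin{proof}
Let $x\in S$ and $\kappa=(1+t)^{-1/(N-1)}$. We have $\varphi_t(x)=\psi_\vartheta(x)$, where $\vartheta=\int_0^t|\varphi_{t'}(x)|^{N-1}dt'$. The Gronwall estimates of \cite[Lemmas 3.10 and 3.11]{BFM2} give $|\varphi_t|\asymp\kappa$ and $|D\varphi_t|\le C\kappa^{A_p/d_p}$. They also give $|G_\vartheta|\le C\kappa^{B_q/c_p}$ for $A=Q$, and $|G_\vartheta|\le C\kappa^{-B_p/a_p}$ for $A=D\pa$. Thus $|D_x\vartheta|\le C\kappa^{-\Lambda}\log(2+t)$, and by the chain rule $J_\vartheta$ obeys a bound of the same form. So $\lambda\le\Lambda$, and \eqref{lip} gives the other two inequalities.

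By homogeneity, $\varphi_t+(N-1)t\,\pa(\varphi_t)=D\varphi_t(x)\,x$. If $A_p>d_p$, it follows that $t^{1/(N-1)}\varphi_t(x)$ has an integrable derivative, and hence a nonzero limit. On the limit ray, the bound on $D\varphi_t$ gives $\re\chi_i\le1-A_p/d_p<0$.
\end{proof}

\subsection{Proof of Theorem~\ref{linear}}\label{sec:linear}

The operators $T_th=G_t\cdot h\circ\psi_t$ form a group on $\HH^j$. With $\hat w=|x|^{1-N}w$, equation \eqref{coh} is equivalent to
\begin{equation}\label{integrated}
h=T_th-\int_0^tT_{t'}\hat w\,dt'\qquad\text{for all }t\ge0 .
\end{equation}
This formula extends a solution from a positively invariant open cone to all the points whose orbits enter that cone, with no loss of regularity.

\medskip\noindent\emph{Case (1).}
The integral $h=-\int_0^\infty T_t\hat w\,dt$ converges locally uniformly on $W$ and satisfies \eqref{integrated}. It suffices to prove that $h$ is $\CC^\sigma$ on $\Gamma$. Write $\sigma=k+\gamma$ with $k$ an integer and $0\le\gamma<1$. For $0\le i\le k$ put
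\[
[h]_i=\sup_{x\in S}|D^ih(x)|,\qquad
[h]_{i+\gamma}=\sup_{\substack{x\in S,\ x'\in\Gamma\\ 0<|x-x'|\le1/2}}\frac{|D^ih(x)-D^ih(x')|}{|x-x'|^\gamma},
\]
where the second seminorm is used only if $\gamma>0$. The $\CC^k$ homogeneous functions of degree $j$ on $\Gamma$ with finite seminorms form a Banach space.

Fix $t>0$ with $|G_t|J_t^\sigma\kappa_t^j\le1/4$ on $\overline S$. We have
\[
D^i(T_th)=G_t\,(D^ih\circ\psi_t)\,(D\psi_t)^{\otimes i}+\sum_{i'<i}c_{ii'}\,(D^{i'}h\circ\psi_t),
\]
with coefficients smooth on $W$. By homogeneity, the first term is bounded on $S$ by $|G_t|J_t^i\kappa_t^j[h]_i\le\frac14[h]_i$.

For the H\"older quotients, choose $\delta>0$ such that $x\in S$ and $|x-x'|\le\delta$ imply
\[
|\psi_t(x)-\psi_t(x')|\le2|D\psi_t(x)|\,|x-x'|\le\kappa_t(x)/2 .
\]
For these pairs, the increment of $D^ih\circ\psi_t$ contributes at most $2^\gamma|G_t|J_t^{i+\gamma}\kappa_t^j[h]_{i+\gamma}\le\frac12[h]_{i+\gamma}$. The remaining terms, and the pairs with $|x-x'|>\delta$, involve only seminorms of lower index. Thus, for every index $\nu$,
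\[
[T_th]_\nu\le\tfrac12[h]_\nu+C\sum_{\nu'<\nu}[h]_{\nu'} .
\]
For small $\varepsilon$, $T_t$ is therefore a contraction in the norm $\sum_\nu\varepsilon^\nu[h]_\nu$. The function $h_0=-\int_0^tT_{t'}\hat w\,dt'$ is $\CC^\sigma$ on $W\supset\overline S$, so it has finite norm. Hence so does $h=\sum_{l\ge0}T_t^lh_0$.

\medskip\noindent\emph{Case (2).}
Let $h\in\CC^\sigma$ be the solution from case (1). Off the characteristic rays it solves a regular ordinary differential equation in the angle, so it is smooth there. Near a characteristic ray we use \eqref{local}.

Suppose $Z'(0)>0$. Then $uh'=(u/Z)(bh+w)$, where $u/Z$ is smooth, and $(u\partial_u)^kw\in\CC^\sigma$ for all $k$. By induction, each $h_k=(u\partial_u)^kh$ extends to a $\CC^\sigma$ function. So $h_k=\pi_k+O(|u|^\sigma)$, with $\pi_k$ a polynomial of degree less than $\sigma$. The identity $h_k(2u)-h_k(u)=\int_u^{2u}h_{k+1}(v)\,dv/v$ shows that $\pi_{k+1}=u\pi_k'$. Hence $(u\partial_u)^k(h-\pi_0)=O(|u|^\sigma)$ for all $k$, that is, $h-\pi_0\in I^\sigma$.

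Suppose $Z'(0)\le0$, so that $w$ is smooth near $0$. By Lemma~\ref{explicit}, the eigenvalues of $b(0)$ have positive real part. For a suitable scalar product and some $c>0$, we thus have $\langle b(u)v,v\rangle\ge c\langle v,v\rangle$ near $u=0$. Given $k$, take $0<\varepsilon<c/k$ and a small interval around $0$ on which this inequality holds and $Z'\le\varepsilon$. Compose $Z$ and $b$ with a smooth map from $\RR$ into that interval which is the identity near $0$ and has compactly supported derivative with values in $[0,1]$. The new coefficients satisfy both inequalities on $\RR$.

Let $\beta$ be a cutoff function with small support, equal to $1$ near $0$. Then $\beta h$ is a bounded solution of the new equation, with the smooth right hand side $\beta w+Z\beta'h$. It is therefore given by the variation of constants integral over $t\in[0,\infty)$ along the flow of the new $Z$. The $i$-th derivative of this flow is $O(e^{i\varepsilon t})$. So the first $k$ derivatives of the integrand are $O(e^{(k\varepsilon-c)t})$, and $h$ is $\CC^k$ near $0$. Since $k$ is arbitrary, $h\in\Al_\sigma$.

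\medskip\noindent\emph{Case (3).}
We restrict all functions to $W\cap\{|x|=1\}$. Then $T_1h=a\cdot h\circ\Phi$, with $\Phi=\Phi_1$ and $a=\kappa_1^jG_1$. Let $\beta$ be a smooth function supported in $S$ and equal to $1$ on $\Phi(\overline S)$, and put $\tilde a=\beta a$.

We claim that, for every $\theta$, the operator $(v_i)\mapsto(v_i-\tilde a(\Phi^i\theta)v_{i+1})$ has dense range in $\ell^1(\ZZ)$. A functional vanishing on the range is a bounded sequence with $\eta_{i+1}=\eta_i\,\tilde a(\Phi^i\theta)$. If the orbit of $\theta$ is not contained in $S$, then $\tilde a(\Phi^i\theta)=0$ for all sufficiently negative $i$, and the sequence vanishes. Otherwise $\beta=1$ on the orbit and $\eta_i=\kappa_i(\theta)^j\eta_0G_i(\theta)$. In that case the sequence vanishes because $j$ is not resonant.

Hence, for each $\theta$, there are matrices $U_i$, zero for all but finitely many $i$, such that
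\[
\sum_i|E_i(\theta)|<\tfrac12,\qquad\text{where}\quad
E_i=\delta_{i0}\Id-U_i+(\tilde a\circ\Phi^i)\,U_{i+1}.
\]
This condition is open in $\theta$ and convex in $(U_i)$. Outside $\overline S$, the choice $U_i=\delta_{i0}\Id$ gives $E_i=0$. A partition of unity now provides finitely many smooth functions $U_i(\theta)$ for which the inequality holds everywhere and the $E_i$ have compact support. The operators
\[
\mathbf{U}v=\sum_i(U_iv)\circ\Phi^{-i},\qquad \mathbf{E}v=\sum_i(E_iv)\circ\Phi^{-i}
\]
satisfy $(\Id-\beta T_1)\mathbf{U}=\Id-\mathbf{E}$.

The power $\mathbf{E}^k$ has the same form as $\mathbf{E}$. It has $O(k)$ coefficients, whose norms add up to at most $2^{-k}$ at each point. For $v=\beta\hat w$ this gives $\|\mathbf{E}^kv\|_{\CC^0}\le Ck2^{-k}$, $k\ge1$. We also have $\|\mathbf{E}^kv\|_{\CC^\gamma}\le C^k$, since all the supports lie in a fixed compact set. By interpolation, $\sum_{k\ge0}\mathbf{E}^kv$ converges in $\CC^{\gamma'}$ for some $\gamma'>0$.

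The function $h_1=\mathbf{U}\sum_k\mathbf{E}^kv$ satisfies $h_1-T_1h_1=\hat w$ on $\Phi(S)$. Therefore $h=-\int_0^1T_th_1\,dt$ solves \eqref{coh} on $\psi_1(\Gamma)$. It extends to $W$ by \eqref{integrated}.

\medskip\noindent\emph{Case (4).}
The basins of the sinks are disjoint open cones that cover $W$. By \eqref{integrated}, it is enough to solve \eqref{local} near each sink. The operator $h\mapsto Dh\,Z-bh$ acts on Taylor series in block triangular form. The eigenvalues of its diagonal blocks are the numbers $k\cdot\chi-j-\mu$, and none of them is zero. Subtracting a polynomial in $u$ from $h$, we may thus assume $w=O(|u|^l)$ with $l$ as large as we wish. In an adapted norm, the flow of $Z$ contracts a small complex ball exponentially. For large $l$, the variation of constants integral over $[0,\infty)$ converges uniformly on this ball and defines an analytic solution. \qed

\section{Proof of Theorems~\ref{main} and~\ref{nonres}}\label{sec:proofs}

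Since our homogeneous terms are defined on $W$, all the estimates below are uniform on $\Gamma$ as $x\to0$. In particular $R=x+\pa+O(|x|^{N+1})$, and then H gives $R(V_\varrho)\subset V_\varrho$ for small $\varrho$. Condition \eqref{approx} depends only on the $\ell$-jet of $F$, so we replace $F$ by its Taylor polynomial of degree $\ell$.

\subsection{Approximations of finite order}

We prove Theorem~\ref{main}(1). If $\ell\le M$, take $K=(x,0)$ and $R=F_x(x,0)$. Assume $\ell>M$ and put $j_1=\ell-N+1\ge j_0$. By the hypothesis on $\ell$, we may increase $\sigma$ so that
\[
\sigma>1-1/N,\qquad \sigma+j_1-j_0<s_* .
\]

Let $X$ be a polynomial vector field whose time one map has the same $\ell$-jet as $F$. It is obtained by applying the series $\log F^*=\sum_{k\ge1}(-1)^{k-1}(F^*-\Id)^k/k$ to the coordinate functions and truncating, where $F^*h=h\circ F$. Since $F^*-\Id$ raises the order of vanishing, we have $X_x=p+O(|(x,y)|^{N+1})$ and $X_y=q+O(|(x,y)|^{M+1})$.

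For a sum $\phi$ of $\CC^1$ homogeneous functions of degree at least $2$, put
\[
\mathcal{E}[\phi]=X_y(x,\phi)-D\phi\,X_x(x,\phi).
\]
This is a finite sum of homogeneous functions, and $\mathcal{E}[0]=O(|x|^{M+1})=O(|x|^{j_0+N-1})$. Adding to $\phi$ a $\CC^1$ term $h\in\HH^j$ changes $\mathcal{E}[\phi]$ by $-\LL_Qh$ plus terms of degree at least $j+N$.

For $j=j_0,\dots,j_1$ we define $\phi^j$ by $\LL_Q\phi^j=w^j$, where $w^j$ is the term of degree $j+N-1$ of $\mathcal{E}[\sum_{i<j}\phi^i]$. This term involves only the previous $\phi^i$ and their first derivatives. By induction and Theorem~\ref{linear}(1), we get $\phi^j\in\CC^{\sigma+j_1-j}$.

The last term need not be $\CC^1$, so we treat it separately. Write $\phi=\sum_{j<j_1}\phi^j$, $h=\phi^{j_1}$ and $w=w^{j_1}$, so that $\mathcal{E}[\phi]=w+O(|x|^{\ell+1})$. Let $K=(x,\phi+h)$, and let $R$ be the part of degree at most $\ell$ of $F_x\circ K$. Both are of class $\CC^\sigma$.

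Let $(x(t),y(t))$, $0\le t\le1$, be the orbit of $X$ starting at $K(x)$. Then $x(t)=x+O(|x|^N)$ and $y(t)=O(|x|^2)$. The function $\delta(t)=y(t)-\phi(x(t))$ satisfies
\[
\dot\delta=\mathcal{E}[\phi](x(t))+\big(Q(x)+O(|x|^N)\big)\delta,\qquad\delta(0)=h(x).
\]
Since $w$ and $\Dp h=Qh+w$ are continuous and homogeneous of degree $\ell$,
\[
\delta(1)=h(x)+Q(x)h(x)+w(x)+o(|x|^\ell)=h(\varphi_1(x))+o(|x|^\ell).
\]
Now $R(x)=x(1)+o(|x|^\ell)$ and $R(x)=\varphi_1(x)+O(|x|^{N+1})$. Hence
\[
\phi(R(x))=\phi(x(1))+o(|x|^\ell),\qquad
h(R(x))=h(\varphi_1(x))+O\big(|x|^{j_1+N\min\{\sigma,1\}}\big).
\]
The last exponent exceeds $\ell$, because $\sigma>1-1/N$. Therefore $K(R(x))=(x(1),y(1))+o(|x|^\ell)$, which gives \eqref{approx}. \qed

\subsection{The induction procedure to all orders}

To avoid the loss of derivatives, we keep the terms of $K$ in a class $\Al$ and restrict $R$ so that composition with $R$ preserves that class. We use three settings.
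\begin{itemize}
\item[(a)] $\Al$ is the class of smooth, or of analytic, homogeneous functions on $W$. The map $R=x+\pa+\sum R^l$ has its terms in $\Al$.
\item[(b)] $n=2$ and $\Al=\Al_\sigma$. The map $R=x+\pa+\sum R^l$ has its terms in $\Al$, and near each repelling ray their second components belong to $I^1$.
\item[(c)] $\Al$ is the class of homogeneous $h$ such that each $\Dp^kh$, $k\ge0$, exists and is $\CC^\gamma$ for some $\gamma=\gamma(k)>0$. Here $R(x)=\varphi_{1+\tau(x)}(x)$, with $\tau\in\Al$ of degree $N-1$.
\end{itemize}
Each class is closed under products and contains the homogeneous polynomials.

\begin{lemma}\label{expand}
In each setting, if $h\in\Al$ has degree $i$, then $h\circ R$ has an asymptotic expansion to all orders with terms in $\Al$, and
\[
h\circ R=h+\Dp h+O(|x|^{i+N}).
\]
If $R$ is modified within the setting, starting at degree $l>N$, then $h\circ R$ changes by $O(|x|^{i+l-1})$.
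\end{lemma}

\begin{proof}
In (a) this is Taylor's formula. In (c) it is Taylor's formula in time, which gives the series $\sum_k(1+\tau)^k\Dp^kh/k!$.

In (b) we only have to consider the part $h_1\in I^\sigma$ of $h$ near a repelling ray. Note that the second component of $\pa$ is in $I^1$ as well. Hence $|R_2(x)-x_2|\le C|x|^{N-1}|x_2|$. So the ray is invariant, and for $x$ off the ray, $u$ changes by a factor $1+O(|x|^{N-1})$ along the segment from $x$ to $R(x)$. We apply Taylor's formula on this segment. The derivative $\partial_1^{k_1}\partial_2^{k_2}h_1\in I^{\sigma-k_2}$ is multiplied by $k_1$ factors in $I^0$ and $k_2$ factors in $I^1$. Thus every homogeneous term belongs to $I^\sigma$. For the same reason, the remainder of order $k$ is $O(|x|^{i+k(N-1)})$ uniformly in $u$.

In all three settings, the last two assertions are read off from the expansion.
\end{proof}

We start with $K=(x,0)$, and with $R=x+\pa$ in (a) and (b) or $R=\varphi_1$ in (c). Then $E=F\circ K-K\circ R=O(|x|^{N+1})$.

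Suppose that $j\ge2$, that $K$ has degree less than $j$ and that $E=O(|x|^{j+N-1})$. By Lemma~\ref{expand}, $E$ has an expansion; let $E^{j+N-1}\in\Al$ be its term of degree $j+N-1$. Add to $K$ a term $K^j\in\Al$, and make a modification of $R$ whose leading term $\Delta$ has degree $j+N-1$. By the same lemma, the new error is $O(|x|^{j+N})$ provided that
\begin{align}
\LL_QK^j_y&=E_y^{j+N-1},\label{eqy}\\
\LL_{D\pa}K^j_x+\Delta&=w:=E_x^{j+N-1}+D_yp(x,0)K^j_y .\label{eqx}
\end{align}
For $j<j_0$ we take $K_y^j=0$, since $E_y=O(|x|^{M+1})$ as long as $K_y=0$. After the step $j=\ell-N+1$ we have \eqref{approx}. It remains to solve \eqref{eqy} for $j\ge j_0$ and \eqref{eqx} for $j\ge2$, without leaving the setting.

\subsection{The smooth and analytic cases}

We use setting (a). If $\lambda=0$, then $\omega_A$ is constant by \eqref{lip}. So Theorem~\ref{linear}(1) gives a smooth solution whenever $w$ is smooth and $j>\omega_A(0)$. This solves \eqref{eqy}, and it solves \eqref{eqx} with $\Delta=0$ for $j>\omega_{D\pa}(0)$. For the other values of $j$ we take $K_x^j=0$ and $\Delta=w$. This proves Theorem~\ref{main}(3).

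Theorem~\ref{nonres}(2) follows in the same way from Theorem~\ref{linear}(4), taking $K_x^j=0$ and $\Delta=w$ only for $j\in\Res_{D\pa}$. The eigenvalues of $D\pa(e)$ are $-N$ and the numbers $\chi_i-1$. So $j\in\Res_{D\pa}$ means $j-N=k\cdot\chi$ or $j-1+\chi_i=k\cdot\chi$. If $1,\chi_1,\dots,\chi_{n-1}$ are rationally independent, the only such $j\ge2$ is $N$. \qed

\subsection{The two dimensional case}

We prove Theorem~\ref{main}(2). If the fixed points of $\Phi_t$ are not isolated, then $\Phi_t$ is trivial, because $\pa$ is a polynomial. In that case $\lambda=0$ by \eqref{formula}, and item (3) applies.

Otherwise we use setting (b). By \eqref{lip}, we may increase $\sigma$ slightly to a noninteger, keeping $\sigma<s_*$ and without changing $\lfloor\omega_{D\pa}(\sigma)\rfloor$. Theorem~\ref{linear}(2) solves \eqref{eqy}. It also solves \eqref{eqx} with $\Delta=0$ if $j>\omega_{D\pa}(\sigma)$.

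For the remaining $j$ we must choose $K_x^j\in\Al_\sigma$ so that the second component of $\Delta=w-\LL_{D\pa}K_x^j$ is in $I^1$ near each repelling ray. Near such a ray we take $K_x^j=x_1^j(0,\xi(u))$, and we multiply by a cutoff in $u$. Let $\chi=Z'(0)>0$ and $c=1+(j-1)/\chi$. For $\xi\in I^0$, the second component of $\LL_{D\pa}K_x^j$ is
\[
Z\xi'+(jP_1-P_2')\xi\equiv\chi\,(u\xi'-c\,\xi)\pmod{I^1}.
\]
Modulo $I^1$, the second component of $w$ is $w_0+w_1$, with $w_0$ constant and $w_1\in I^\sigma$. If $\sigma>1$, then $w_1\in I^1$ and we take $\xi=-w_0/(\chi c)$. If $\sigma<1$, we fix a small $\delta>0$ and take
\[
\xi(u)=-\frac{w_0}{\chi c}+\frac{|u|^c}{\chi}\int_{\delta\operatorname{sgn}u}^{u}|v|^{-c}\,w_1(v)\,\frac{dv}{v}.
\]
Then $\chi(u\xi'-c\xi)=w_0+w_1$. The last term of $\xi$ belongs to $I^\sigma$, because $c>1>\sigma$. \qed

\subsection{The case without transversal resonances}

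We prove Theorem~\ref{nonres}(1), using setting (c). If $w\in\Al$, a solution given by Theorem~\ref{linear}(3) belongs to $\Al$, as one sees by applying $\Dp$ repeatedly to $\Dp h=Ah+w$. This solves \eqref{eqy}.

Let $j\ne N$ and suppose that \eqref{res} holds for $A=D\pa$. By \eqref{tangent}, $\kappa_t^{j-N}\eta\,\pa(x)$ is bounded for $t\in\RR$. By Lemma~\ref{trap}, $\kappa_t$ takes all positive values along an orbit contained in $\Gamma$. Hence $\eta\,\pa(x)=0$, contrary to the hypothesis. So $j$ is not resonant for $D\pa$, and we solve \eqref{eqx} with $\Delta=0$.

For $j=N$ we use instead
\[
A=D\pa+|x|^{N-1}\,\pa\,\pa^{\top}/|\pa|^2 ,
\]
which is smooth because $\pa$ does not vanish on $W$. For this matrix $G_t(x)\pa(\psi_t(x))=e^{-t}\pa(x)$. So \eqref{res} again forces $\eta\,\pa(x)=0$. Then $\eta\,G_t$ is the same for $A$ and for $D\pa$, contrary to the hypothesis. We can therefore solve $\LL_AK_x^N=w$. This is \eqref{eqx} with
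\[
\Delta=\tau\pa,\qquad \tau=-|x|^{N-1}\,\pa^\top K_x^N/|\pa|^2\in\Al,
\]
and $\tau\pa$ is the leading term of $\varphi_{1+\tau}-\varphi_1$.

Finally, $K$ has finitely many terms, so it is $\CC^\gamma$ for some $\gamma\in(0,1)$. Truncating the expansion of $R$ at a degree larger than $\ell/\gamma$ changes $K\circ R$ by $o(|x|^\ell)$. \qed

\section{Examples}\label{sec:ex}

The first two examples prove Theorem~\ref{sharp}. The third one compares Theorem~\ref{main} with condition \eqref{old}.

\subsection{Example 1. A saddle connection between characteristic directions}

Let $s$ and $N$ be as in Theorem~\ref{sharp} and put $d=\lfloor s/2\rfloor+1$, so that $2d>s$ and $N>8d$. For $x\in\RR^3$ with $x_1>0$ we write
\[
x=z(1,u,v),\qquad \zeta=u^2(uv-z).
\]
Consider the system
\begin{equation}\label{system}
\begin{aligned}
\dot z&=-z, &\qquad \dot v&=(3u^2-2)v-2zu-u^3(uv-z)^3,\\
\dot u&=u(1-u^2), & \dot y&=(s-2)y-z^2\zeta^{2d}.
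\end{aligned}
\end{equation}
A direct computation gives
\begin{equation}\label{zeta}
\dot\zeta=\zeta(1-\zeta^2).
\end{equation}
After multiplication by $z^{N-1}$, system \eqref{system} is a polynomial vector field in $(x,y)$. Let $F$ be its time one map. It is analytic and has the form \eqref{defF}, with $M=N$,
\[
p=z^N\big(-1,\ -u^3,\ 3(u^2-1)v-u^6v^3\big),\qquad q=(s-2)z^{N-1}y .
\]
Up to a change of time, the angular flow is
\begin{equation}\label{angular}
\dot u=u(1-u^2),\qquad\dot v=v(3u^2-2-u^6v^2).
\end{equation}

The segment $v=0$, $0<u<1$ joins two saddles of \eqref{angular}. The map has an invariant manifold which is singular along the surface $v=z/u$. We will see that an approximation of high order has to follow this surface, and that it cannot do so because $1/u$ is unbounded.

\begin{claim}\label{hyp}
For small $\delta>0$, the map $F$ satisfies H and \eqref{old} on the cone $V=\{z>0,\ |u|<1+\delta,\ |v|<1+\delta\}$. Moreover, $s_*=s$.
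\end{claim}

\begin{proof}
Take $\|x\|=\max\{|x_1|,\varepsilon|x_2|,\varepsilon^2|x_3|\}$, with $\varepsilon$ and $\varrho_0$ small. On $V_{\varrho_0}$ we have $\|x\|=z$, $\|\pa\|=z^N$ and $\|x+\pa\|=z-z^N$. So $a_p=b_p=c_p=d_p=1$, and $B_q=s-2$.

Since $3u^2-2\le u^6$, the field \eqref{angular} points strictly inwards on each side of every square $|u|,|v|\le1+\delta'$ with $\delta'>0$. The map $x+\pa$ displaces $(u,v)$ by $z^{N-1}/(1-z^{N-1})$ times this field. This proves the distance condition in H.

The matrix $z^{1-N}D\pa$ is lower triangular, with diagonal entries $-N$, $-3u^2$ and $3(u^2-1)-3u^6v^2$. In our norm, its off-diagonal entries contribute $O(\varepsilon)$. Hence $-A_p\le3\delta(2+\delta)+C\varepsilon$. As $s>1$, we obtain $\Lambda<s=2+B_q/c_p$ for small $\delta$ and $\varepsilon$.

Every orbit of \eqref{angular} converges. Indeed, if $u=0$ then $v\to0$; otherwise $u\to\pm1$ and $u^3v$ solves \eqref{zeta}. The equilibria are $(0,0)$, $(\pm1,0)$ and $(\pm1,\pm1)$. Their values of $\chi$ are $(1,-2)$, $(-2,1)$ and $(-2,-2)$, respectively. By \eqref{formula}, $\omega_Q(\sigma)=\sigma-s+2$, and so $s_*=s$.
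\end{proof}

We now compute the invariant manifold. Let $\zeta(t)$ be the solution of \eqref{zeta} with initial value $\zeta$, and put
\[
H(\zeta)=\int_0^\infty e^{-st}\zeta(t)^{2d}\,dt .
\]
This function is smooth for $\zeta\ne0$ and satisfies $\zeta(1-\zeta^2)H'=sH-\zeta^{2d}$. For small $\zeta$, in terms of $\xi=\zeta^2/(1-\zeta^2)$,
\[
H=\frac{\xi^{s/2}}2\int_\xi^\infty\frac{\eta^{\,d-s/2-1}}{(1+\eta)^d}\,d\eta=c_0\,\xi^{s/2}+\xi^dH_1(\xi),
\]
with $c_0>0$ and $H_1$ analytic. Thus $H\in\CC^1$ and
\begin{equation}\label{Hder}
|H^{(i)}(\zeta)|\asymp|\zeta|^{s-i}\quad\text{as }\zeta\to0,\qquad 0\le i<s .
\end{equation}
The following functions are first integrals of \eqref{system}, and hence of $F$, where they are defined:
\[
Y_0=z^{s-2}\big(y-z^2H(\zeta)\big),\qquad
Y_1=\frac{zu}{\sqrt{1-u^2}},\qquad Y_2=\frac{z\zeta}{\sqrt{1-\zeta^2}} .
\]
In particular, the graph of $\phi(x)=z^2H(\zeta)$ is invariant.

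In the rest of this example, $K,R$ is an arbitrary approximation of order $\ell=N+1+k$, with $k\ge0$. Its terms are bounded on the directions of the smaller cone $V'=\{|u|,|v|\le1+\delta/2\}$. Let $\rho(u,v)$ be the third component of $R^{N+1}(1,u,v)$. On $V'$, the map $R$ reads
\begin{equation}\label{Rcoord}
\begin{aligned}
z&\mapsto z-z^N+O(z^{N+1}),\\
u&\mapsto u+z^{N-1}u(1-u^2)+O(z^N),\\
v&\mapsto v+z^{N-1}v\big(3u^2-2-u^6v^2+O(z)\big)+z^N\rho(u,v)+O(z^{N+1}).
\end{aligned}
\end{equation}
So the orbits of small points of $V'$ stay in $V'$ and tend to $0$. Let $c(u)$ be the third component of $K_x^2(1,u,0)$, and define
\[
\Theta(u)=(1-u^2)\big(u\,c(u)-1\big),\qquad \mathcal{U}=\{u\in(0,1):\Theta(u)\ne0\}.
\]
The function $\Theta$ is continuous on $[0,1]$, with $\Theta(0)=-1$ and $\Theta(1)=0$. In particular, $\mathcal{U}$ is not empty.

\begin{claim}\label{first}
We have $k<s$. For every $u_0\in\mathcal{U}$ and all $(u,v)$ near $(u_0,0)$,
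\begin{equation}\label{coef}
|K_y^{i+2}(1,u,v)|\asymp|v|^{s-i},\qquad0\le i\le k .
\end{equation}
\end{claim}

\begin{proof}
Near $K(V')$ we have $DY_0=O(z^{s-2})$. Since $Y_0\circ F=Y_0$, condition \eqref{approx} gives
\[
Y_0(K(R(x)))-Y_0(K(x))=o(z^{\ell+s-2}).
\]
We sum this along the orbit of $x$ under $R$. By \eqref{Rcoord}, the sum of $z^{\ell+s-2}$ over the orbit is $O(z^{\ell+s-1-N})$. Also $Y_0\circ K=O(z^s)$, which tends to $0$ along the orbit. It follows that
\begin{equation}\label{close}
K_y(x)=\phi(K_x(x))+o(z^{k+2}),\qquad x\in V'.
\end{equation}

Take $x=t(1,u,v)$. At the point $K_x(x)$, the functions $z$ and $\zeta$ are analytic in $t$ near $t=0$, with Taylor coefficients continuous in $(u,v)$. They have the form
\[
z=t+O(t^2),\qquad\zeta=u^3v+\zeta_1(u,v)\,t+O(t^2),\qquad\zeta_1(u,0)=u^2\big(u\,c(u)-1\big).
\]
At $(u,v)=(u_0,0)$ we have $\zeta_1\ne0$, so $\phi(K_x(x))\asymp t^{2+s}$. But $K_y(x)$ is a polynomial in $t$ and $s$ is not an integer. Hence \eqref{close} forces $k<s$.

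For $(u,v)$ near $(u_0,0)$ with $v\neq0$, the function $\phi(K_x(x))$ is smooth in $t$ near $t=0$. Comparing Taylor coefficients in \eqref{close}, we obtain
\[
K_y^{i+2}(1,u,v)=\frac1{i!}H^{(i)}(u^3v)\,\zeta_1(u,v)^i+O(|v|^{s-i+1}).
\]
Now \eqref{coef} follows from \eqref{Hder}. It extends to $v=0$ by continuity.
\end{proof}

\begin{claim}\label{second}
We have $N(s-k)>N-1$.
\end{claim}

\begin{proof}
Suppose that $N(s-k)\le N-1$. We first show that $\rho(u,0)=0$ for $u\in\mathcal{U}$. Let $x=t(1,u,0)$. By \eqref{coef}, $K_y(x)=0$. Since $\zeta=O(t)$ at $K_x(x)$, the equation for $y$ gives $F_y(K(x))=O(t^{N+1+2d})=o(t^\ell)$. Therefore $K_y(R(x))=o(t^\ell)$. If $\rho(u,0)\neq0$, then $|v|\asymp t^N$ at $R(x)$. By \eqref{coef}, the term with $i=k$ dominates there, and
\[
|K_y(R(x))|\asymp t^{k+2+N(s-k)} .
\]
This exponent is at most $\ell$, which is a contradiction.

Now let $[u_1,u_2]\subset\mathcal{U}$. We iterate $R$ from $t(1,u_1,0)$, with $t$ small, until $u\ge u_2$ for the first time. By \eqref{Rcoord}, at each step the decrease of $\log z$ is comparable to the increase of $u$. So $z\asymp t$ throughout, there are $O(t^{1-N})$ steps, and the final value of $u$ is $u_2+o(1)$. The last line of \eqref{Rcoord} and the discrete Gronwall inequality give $v=O(t)$. Then $\rho(u,v)=o(1)$ along the orbit, and the same argument gives $v=o(t)$. Hence, along the orbit,
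\[
Y_1\circ K=\frac{zu}{\sqrt{1-u^2}}+o(t),\qquad Y_2\circ K=z^2u^2\big(u\,c(u)-1\big)+o(t^2),
\]
so that $(Y_2/Y_1^2)\circ K=\Theta(u)+o(1)$.

On the other hand, $Y_1$ and $Y_2$ are first integrals with bounded derivatives in this region. So $Y_1\circ K$ and $Y_2\circ K$ change by $o(t^\ell)$ at each step. Their total change is $o(t^{k+2})$, hence $o(t^2)$. Letting $t\to0$, we find $\Theta(u_1)=\Theta(u_2)$.

Thus the continuous function $\Theta$ is locally constant on the subset of $(0,1)$ where it does not vanish. This contradicts $\Theta(0)=-1$ and $\Theta(1)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}(1)]
Let $n=3$. Claim~\ref{second} says that an approximation of order $\ell$ can exist only if $\ell<N+s+1/N$. The converse follows from Claim~\ref{hyp} and Theorem~\ref{main}(1). By \eqref{coef}, $K_y^{k+2}$ is not $\CC^\sigma$ for any $\sigma>s-k=N+1+s-\ell$.

For $n>3$, add to \eqref{system} coordinates $x_i=zv_i$ with $\dot v_i=-v_i$, for $4\le i\le n$. Restrict them in $V$ and $V'$ as we did $v$, and give them weight $\varepsilon$ in the norm. The proofs are unchanged if we start from points with $v_i=0$, since $v_i=O(t)$ along the orbits used in Claim~\ref{second}.
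\end{proof}

\subsection{Example 2. Optimal regularity in dimension two}

\begin{proof}[Proof of Theorem~\ref{sharp}(2)]
Remove the variable $v$ from \eqref{system} and take $\zeta=u$. Then \eqref{zeta} still holds, and the proofs of Claim~\ref{hyp} and of \eqref{close} apply. So every approximation of order $\ell>N$ has $K_y^2=z^2H(u)$. By \eqref{Hder}, this function is not $\CC^\sigma$ for any $\sigma>s=s_*$.
\end{proof}

\subsection{Example 3. Strong angular expansion}

Let $n=2$, $N=3$, $M>3$ and $c>0$, and take
\[
\pa(x)=\big(-x_1^3,\ (c-1)x_1^2x_2-cx_2^3\big),\qquad V=\{|x_2|<2x_1\}.
\]
The angular equation is $\dot u=cu(1-u^2)$. If $q(x,0)=0$, hypothesis H holds as in Claim~\ref{hyp}, and \eqref{formula} gives $\lambda=c$. By Theorem~\ref{main}(2), for every $c>0$ there are approximations of every order $\ell\le r$ and of every class $\CC^\sigma$ with $\sigma<(M-1)/c$.

Since $\Lambda\ge\lambda$, condition \eqref{old} fails for every choice of norm when $c\ge2$. When it does hold, the number of derivatives stated in \cite{BFM2} is less than $2/c$.

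\begin{thebibliography}{BFdlLM07}

\bibitem[BFdlLM07]{BFLM}
I.~Baldom\'a, E.~Fontich, R.~de la Llave and P.~Mart\'{\i}n.
The parameterization method for one-dimensional invariant manifolds of higher dimensional parabolic fixed points.
\emph{Discrete Contin. Dyn. Syst.} 17 (2007), 835--865.

\bibitem[BFM20a]{BFM1}
I.~Baldom\'a, E.~Fontich and P.~Mart\'{\i}n.
Invariant manifolds of parabolic fixed points (I). Existence and dependence on parameters.
\emph{J. Differential Equations} 268 (2020), 5516--5573.

\bibitem[BFM20b]{BFM2}
I.~Baldom\'a, E.~Fontich and P.~Mart\'{\i}n.
Invariant manifolds of parabolic fixed points (II). Approximations by sums of homogeneous functions.
\emph{J. Differential Equations} 268 (2020), 5574--5627. Statements and numbering are quoted from arXiv:1603.02535.

\bibitem[BFM24]{BFM3}
I.~Baldom\'a, E.~Fontich and P.~Mart\'{\i}n.
Invariant manifolds of degenerate tori and double parabolic orbits to infinity in the $(n+2)$-body problem.
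arXiv:2401.05742 (2024).

\bibitem[BMS26]{BMS}
I.~Baldom\'a, P.~Mart\'{\i}n and D.~Scarcella.
Degenerate fixed points of maps in Banach spaces and lattices with decay and their invariant manifolds.
arXiv:2607.25577 (2026).

\bibitem[Bro83]{Br}
I.~U.~Bronshtein.
Weak regularity and Green functions of linear extensions of dynamical systems.
\emph{Differ. Uravn.} 19 (1983), 2031--2039.

\bibitem[CFdlL03]{CFL}
X.~Cabr\'e, E.~Fontich and R.~de la Llave.
The parameterization method for invariant manifolds I. Manifolds associated to non-resonant subspaces.
\emph{Indiana Univ. Math. J.} 52 (2003), 283--328.

\bibitem[Hak98]{Ha}
M.~Hakim.
Analytic transformations of $(\mathbb{C}^p,0)$ tangent to the identity.
\emph{Duke Math. J.} 92 (1998), 403--428.

\bibitem[HPS77]{HPS}
M.~W.~Hirsch, C.~C.~Pugh and M.~Shub.
\emph{Invariant manifolds}. Lecture Notes in Mathematics 583, Springer, 1977.

\bibitem[Mel93]{Me}
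R.~B.~Melrose.
\emph{The Atiyah--Patodi--Singer index theorem}. A K Peters, 1993.

\bibitem[Tak74]{Ta}
F.~Takens.
Forced oscillations and bifurcations.
\emph{Comm. Math. Inst. Rijksuniv. Utrecht} 3 (1974), 1--59.

\end{thebibliography}

\end{document}
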